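# Two-sided uniform approximation and uniform dyadic cubes in doubling quasiconvex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rajala proved that bounded domains in a doubling quasiconvex metric space can be approximated from inside and outside by uniform domains. Under the same hypotheses, we construct approximating uniform domains that also have a locally uniform exterior, are non-tangentially accessible, and have boundary of codimension at least $\alpha$, for any prescribed $\alpha<1$. They come from a system of dyadic cubes in which every finite connected union of cubes of one generation is the closure of a uniform domain. The range $\alpha<1$ is optimal: we construct a complete doubling space with a $1$-Poincaré inequality in which no bounded uniform domain has finite perimeter.

## 1. Introduction

Let $(X,d)$ be *$L$-quasiconvex*: any $x,y$ are joined by a curve of length at most $Ld(x,y)$. Let $X$ also be *doubling*: for some $A,s\ge1$,

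$$\text{an $r$-separated subset of a ball of radius $R\ge r$ has at most } A(R/r)^s \text{ points.}\tag{1}$$

Completeness is not assumed. We write $B(F,\varepsilon)=\{x:\operatorname{dist}(x,F)<\varepsilon\}$, with $\operatorname{dist}(x,\emptyset)=\infty$.

A curve $\gamma$ from $x$ to $y$ in an open set $U$ is *$C$-uniform* if
$$\ell(\gamma)\le Cd(x,y),\qquad \min\{\ell(\gamma_{x,z}),\ell(\gamma_{z,y})\}\le C\operatorname{dist}(z,X\setminus U)\quad(z\in\gamma).$$
The second inequality is the *cigar condition*. A nonempty open set $U$ is a *$C$-uniform domain* if all pairs of its points are joined by such curves. An open set is *$(C,r)$-uniform* if this holds for all pairs with $d(x,y)<r$. The *exterior* of $U$ is $U^e=X\setminus\overline U$.

### Known results

**Theorem (Rajala [14]).** *For every bounded domain $\Omega\subset X$ and $\varepsilon>0$ there are uniform domains $\Omega_I,\Omega_O$ with*
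$$\Omega_I\subset\Omega\subset\Omega_O\subset B(\Omega,\varepsilon),\qquad X\setminus\Omega_I\subset B(X\setminus\Omega,\varepsilon).\tag{2}$$

Björn, Björn and Lahti [3, Theorem 3.1] observed that, for inner approximation in a geodesic space, only $\Omega$ needs to be doubling. To my knowledge these are the strongest general existence results. They assert nothing about the exterior, and the global uniformity constant comes from compactness. Uniformity alone gives a boundary layer estimate with only some small exponent [4]. In Carnot groups, Monti and Morbidelli [13] studied regular domains in steps two and three, and proved that $C^{1,1}$ domains in step two are non-tangentially accessible (NTA).

Rajala points out that the standard dyadic cubes [5, 7] do not keep non-intersecting cubes apart. Three refinements of those cubes are relevant here. Sasaya [15] constructed cubes for which nearby points are joined by a chain of three cubes. Hytönen and Tapiola [8] constructed random cubes with boundary exponent close to $1$. Voinov [16] uses the existence of connected cubes as a hypothesis, and verifies it for examples including compact $C^1$ manifolds. None of these results provides uniform cubes in a general doubling quasiconvex space.

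### New results

Fix $\alpha\in(0,1)$. Optionally, fix a doubling measure $\mu$ on $X$ with doubling constant $C_\mu$. If no measure is given, ignore the statements about $\mu$. The *data* are $L,A,s,\alpha,C_\mu$.

**Definition.** An open set $U$ is *$(C,r)$-regular* if the following hold.

* **(R1)** $\partial U=\partial U^e$, and both $U$ and $U^e$ are $(C,r)$-uniform.
* **(R2)** For $x\in\partial U$ and $0<R\le r$, each of $U\cap B(x,R)$ and $U^e\cap B(x,R)$ contains a ball of radius $R/C$.
* **(R3)** For $x\in X$ and $0<t\le R\le r$, the set $\partial U\cap B(x,R)$ is covered by at most $C(R/t)^{s-\alpha}$ balls of radius $t$, and
$$\mu\big(B(\partial U,t)\cap B(x,R)\big)\le C(t/R)^\alpha\mu(B(x,R)).$$

**Theorem A.** *There is a constant $C$, depending only on the data, with the following properties.*

1. *For every $F\subset X$ and $\varepsilon>0$ there is a $(C,\varepsilon/C)$-regular open set $U$ with $F\subset U\subset B(F,\varepsilon)$. Every bounded component of $U$ or $U^e$ is a uniform domain. If $F$ is nonempty, bounded and connected, then $U$ is a uniform domain with constant*
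$$C(1+\operatorname{diam}F/\varepsilon)^s.\tag{3}$$
*If $F$ and $X\setminus B(F,\varepsilon)$ are nonempty and connected, then $U$ and $U^e$ can both be taken connected.*
2. *The uniform domains $\Omega_I,\Omega_O$ in (2) can be chosen $(C,r)$-regular for some $r>0$, with all bounded components of their exteriors uniform. For $\Omega_O$ one can take $r=\varepsilon/C$, and the bound (3) holds with $F=\Omega$.*

A bounded uniform domain satisfying (R2) is NTA. Thus, for example, every bounded domain in a Carnot group of arbitrary step is approximated from both sides by NTA domains.

Theorem A follows from a theorem on cubes. Passing to the length metric changes distances by a factor of at most $L$, so we state it for length spaces. Index sets $Z_k$ of different generations are regarded as disjoint.

**Theorem B.** *Let $X$ be a doubling length space. There are $\delta,c\in(0,1)$ and $C$, depending only on the data, with the following property. Put $r_k=\delta^k$ for $k\in\mathbb Z$. There are $r_k$-separated sets $Z_k$, parent maps $Z_{k+1}\to Z_k$, and closed sets $Q_p$, $p\in Z_k$, such that:*

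1. *The cubes of each generation cover $X$, and each cube is the union of its children. For $p\in Z_k$ we have $Q_p\subset B(p,2r_k)$, and $B(p,r_k/10)$ meets no other cube of generation $k$.*
2. *Two cubes of generation $k$ either intersect or are at distance at least $cr_k$.*
3. *For every $S\subset Z_k$, the set $U_S=X\setminus\bigcup_{u\in Z_k\setminus S}Q_u$ is $(C,cr_k)$-regular. Its closure is $\bigcup_{p\in S}Q_p$ and its exterior is $U_{Z_k\setminus S}$.*
4. *If $S$ is finite, nonempty and connected in the intersection graph of the cubes, then $U_S$ is a uniform domain with constant $C\cdot\#S$.*

In particular, every cube is the closure of a $C$-uniform domain.

**Theorem C (sharpness).**

1. *There is a complete geodesic space with a doubling measure $\mu$ and a $(1,1)$-Poincaré inequality in which no bounded uniform domain $U$ has finite perimeter. In particular, $\mu(B(\partial U,t))/t\to\infty$ as $t\to0$ for each such $U$, and Theorem A fails for $\alpha=1$.*
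2. *In $\mathbb R^n$, $n\ge2$, the exponent $s=n$ in (3) cannot be lowered.*
3. *Without doubling, both halves of (2) can fail, even in a compact geodesic space of Hausdorff dimension one.*

**Sources of ideas.** Choosing parameters so that two sets either meet or are far apart is Rajala's idea. We apply it to Voronoi cells with random additive weights, as used in [11]. The use of the local lemma in doubling spaces follows [6], and passing from a tree of nets to cubes follows [5, 7]. The space in Theorem C(1) is a variant of Laakso's construction [10]. The main new point is that any two nearby cells can be joined by a thick corridor avoiding all other cells, and that these corridors survive the passage to nested cubes.

## 2. The construction at one scale

In Sections 2–4, $X$ is a length space satisfying (1). Put
$$M=40^sA,\qquad \lambda=\frac1{400M^2},\qquad \rho=\frac{\lambda}{80M},\qquad C_0=2000M^3.$$
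Fix $\delta\in(0,\rho]$ so small that
$$A(2/\rho)^s\cdot160M^2\delta\le\frac1{12M},\qquad C_0\max\{2^sA,C_\mu^3\}\,\delta^{1-\alpha}\le1.\tag{4}$$

We use the Lovász local lemma [1] in the following form. Suppose that each of finitely many events has probability at most $1/(3M)$ and is mutually independent of all but at most $M-1$ of the others. Then with positive probability none occurs.

**Lemma 1.** *Let $Z$ be a maximal $r$-separated set. Let $\nu_1,\nu_2$ be measures whose restrictions to balls are finite and finitely supported. There are closed sets $V_p$ ($p\in Z$) covering $X$, connected sets $W_p$, and a set $T\subset X$ such that:*

* **(a)** *$B(p,r/8)\subset W_p\subset V_p\subset B(p,3r/2)$, and $\operatorname{dist}(W_p,V_q)\ge10\delta r$ for $q\ne p$.*
* **(b)** *If $p\ne q$ and $\operatorname{dist}(V_p,V_q)<\lambda r$, then $p$ and $q$ are joined by a curve of length less than $4r$ at distance at least $\lambda r$ from every $V_u$ with $u\ne p,q$. We call this curve a corridor.*
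* **(c)** *If $x\notin T$, then $B(x,10\delta r)\subset W_p$ for some $p$. Every point of $X$ is at distance less than $\rho r$ from $X\setminus T$.*
* **(d)** *$\nu_i(T\cap B(p,2r))\le C_0\delta\,\nu_i(B(p,2r))$ for all $p\in Z$ and $i=1,2$.*

*Proof.* Scale so that $r=1$. For weights $w\in[0,\frac12]^Z$ put $f_p(x)=d(x,p)+w_p$ and $f=\min_pf_p$. Then $f<3/2$. Define
$$V_p=\{f_p=f\},\qquad W_p=\{x: f_q(x)-f_p(x)>20\delta\text{ for all }q\ne p\},$$
$$T=\{x:|f_p(x)-f_q(x)|<40\delta\text{ for some distinct }p,q\in Z\cap B(x,2)\}.$$

*Properties valid for all weights.* If $z$ lies on a curve from $x$ to $p$ of length less than $d(x,p)+\eta$, then $d(z,p)<d(x,p)+\eta-d(x,z)$. Hence
$$f_u(z)-f_p(z)>f_u(x)-f_p(x)-\eta\qquad(u\in Z).\tag{5}$$
Since $Z$ is finite in each ball, taking $\eta$ small shows that each $x\in W_p$ is joined to $p$ inside $W_p$.

For $q\neq p$, the function $f_q-f_p$ is $2$-Lipschitz, at least $1/4$ on $B(p,1/8)$, and nonpositive on $V_q$. This proves (a).

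If $x\in V_p\setminus T$, then $f_q(x)-f_p(x)\ge40\delta$ for every $q\neq p$; for $q\notin B(x,2)$ the difference exceeds $1/2$. This proves the first part of (c).

*Choice of weights.* Let the $w_p$ be independent and uniformly distributed. For each $x$, a union bound gives
$$\mathbb P(x\in T)\le160M^2\delta.\tag{6}$$
For distinct $p,q\in Z$ with $d(p,q)<4$, put
$$h_{pq}=\sup_{x\in B(p,2)\cup B(q,2)}\Big[\min\big\{2,\inf_{u\ne p,q}f_u(x)\big\}-\max\{f_p(x),f_q(x)\}\Big].$$
Adding $t$ to both $w_p$ and $w_q$ decreases $h_{pq}$ by exactly $t$. So, with $w_p-w_q$ and all other weights fixed, the condition $|h_{pq}|<4\lambda$ confines $w_p$ to an interval of length $8\lambda$. The pair $(w_p,w_q)$ has density $4$, and $w_p-w_q$ ranges over an interval of length $1$. Thus
$$\mathbb P(|h_{pq}|<4\lambda)\le32\lambda.\tag{7}$$

Fix a maximal $\rho$-separated set $Y$. Let $E_p$ be the union of four events:

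* $|h_{pq}|<4\lambda$ for some $q\in Z\cap B(p,4)$ with $q\ne p$;
* $T$ meets $Y\cap B(p,2)$;
* (d) fails at $p$ for $i=1$;
* (d) fails at $p$ for $i=2$.

Each has probability at most $1/(12M)$. For the first use (7), for the second (4) and (6), and for the last two (6) and Markov's inequality.

The event $E_p$ depends only on the weights in $B(p,8)$. It is therefore mutually independent of the events $E_{p'}$ with $d(p,p')\ge16$. By the local lemma, any finitely many $E_p$ can be avoided.

Each $E_p$ is open in the compact space $[0,\frac12]^Z$, because $h_{pq}$ is continuous in $w$ and each condition $x\in T$ is open. Hence some $w$ avoids all the $E_p$. Fix it. Then (d) holds, and $Y\cap T=\emptyset$ completes the proof of (c).

*Corridors.* Suppose that $p\ne q$, $x\in V_p$, $y\in V_q$ and $d(x,y)<\lambda$. Then $d(p,q)<4$ and $f_q(x)\le f(x)+2\lambda$. Testing the supremum at $x$ gives $h_{pq}\ge-2\lambda$. By the choice of weights, $h_{pq}\ge4\lambda$.

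Consequently there is $x'$ with $d(x',p),d(x',q)<2$ and
$$f_u(x')-\max\{f_p(x'),f_q(x')\}>3\lambda\qquad(u\ne p,q).$$
Join $x'$ to $p$ by a curve of length less than $\min\{2,d(x',p)+\lambda\}$. By (5), $f_u-f_p>2\lambda$ along this curve, so its distance from $V_u$ is at least $\lambda$. Join $x'$ to $q$ in the same way. This proves (b). ∎

## 3. The cubes

Choose maximal $r_k$-separated sets $Z_k$, and put $m(p)=\mu(B(p,r_k/2))$ for $p\in Z_k$. Apply Lemma 1 to $Z_k$, where $\nu_1$ is counting measure on $Z_{k+1}$ and $\nu_2$ gives each $q\in Z_{k+1}$ mass $m(q)$. If no measure is given, take $\nu_2=0$. We obtain cells $V_p$, sets $W_p$, and a set $T_k$.

Make $Z_k$ a graph by declaring distinct $p,q$ *adjacent* if $\operatorname{dist}(V_p,V_q)<\lambda r_k$. The cells form a locally finite closed cover. Hence the cells meeting any connected set span a connected subgraph.

### Parents

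Call $q\in Z_{k+1}$ a *core point of* $p\in Z_k$ if $V_q\cap W_p\ne\emptyset$. Since $\operatorname{diam}V_q\le3\delta r_k$, Lemma 1(a) shows that there is at most one such $p$. The core points of $p$ span a nonempty connected subgraph. We give them the parent $p$.

For every other $q\in Z_{k+1}$, choose a neighbour that is one step closer, in the graph, to the set of all core points. Inductively give $q$ the same parent as that neighbour. Then

$$\text{the children of each $p$ span a connected subgraph.}\tag{8}$$

We claim that each child $q$ of $p\in Z_k$ satisfies
$$\operatorname{dist}(q,W_p)\le\lambda r_k/10.\tag{9}$$
By Lemma 1(c), a curve of length less than $\rho r_k$ joins $q$ to some $W_{p'}$ with $p'\in Z_k$. Divide it into at most $2\rho/\delta$ arcs of length at most $r_{k+1}$. Each arc meets at most $M$ cells of generation $k+1$. So the graph distance from $q$ to the set of core points is at most $2M\rho/\delta-1$.

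Adjacent points of $Z_{k+1}$ are less than $4r_{k+1}$ apart, and a core point of $p$ is within $3r_{k+1}/2$ of $W_p$. Following the chosen neighbours therefore gives $\operatorname{dist}(q,W_p)\le8M\rho r_k$, which is (9).

In particular, children of $p$ are within $1.6r_k$ of $p$, and all descendants are within $1.7r_k$. Each point has at most $N=A(2/\delta)^s$ children.

### Proof of Theorem B(1) and B(2)

Let $D_n(p)$ be the set of descendants of $p\in Z_k$ in $Z_n$. Define
$$Q_p=\{x:\liminf_{n\to\infty}\operatorname{dist}(x,D_n(p))=0\}.$$
This is a closed subset of $B(p,2r_k)$. Since $p$ has finitely many children, $Q_p$ is the union of their cubes.

For $x\in X$ choose $z_n\in Z_n$ with $d(x,z_n)<r_n$. For $n>k$, their ancestors in $Z_k$ lie in the finite set $Z_k\cap B(x,3r_k)$. Some ancestor $p$ occurs infinitely often, and then $x\in Q_p$. Thus each generation is a locally finite closed cover of $X$.

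By (9) and $2\delta\le\lambda/40$,
$$Q_p\subset B(V_p,\lambda r_k/4).\tag{10}$$
For $u\ne p$ we get $\operatorname{dist}(p,Q_u)\ge r_k/8-\lambda r_k/4\ge r_k/10$. This proves B(1).

Set $c=\lambda/2$. By (10), cubes of distinct non-adjacent points are at distance at least $cr_k$. By (10) and Lemma 1(b),

$$\text{the corridor of adjacent $p,q\in Z_k$ has distance at least $cr_k$ from each $Q_u$, $u\in Z_k\setminus\{p,q\}$.}\tag{11}$$

This corridor is connected, is covered by the closed sets $Q_p$ and $Q_q$, and meets both. Hence $Q_p\cap Q_q\ne\emptyset$. This proves B(2), and shows that our graph is exactly the intersection graph of the cubes. ∎

## 4. Unions of cubes

We prove B(3) and B(4). Fix $S\subset Z_k$, and write $U=U_S$ and $d_U=\operatorname{dist}(\cdot,X\setminus U)$. Put $S_k=S$, and for $n>k$ let $S_n$ be the set of descendants of $S$ in $Z_n$.

For each $n\ge k$, the set $X\setminus U$ is the union of the cubes indexed by $Z_n\setminus S_n$. By B(1) and (11),
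$$d_U\ge r_n/10\ \text{ on }S_n,\qquad d_U\ge cr_n\ \text{ on corridors between points of }S_n.\tag{12}$$
In particular, all descendants of $S$ lie in $U$, so $\overline U=\bigcup_{p\in S}Q_p$. It follows that $U^e=U_{Z_k\setminus S}$ and
$$\partial U=\partial U^e=\Big(\bigcup_{p\in S}Q_p\Big)\cap\Big(\bigcup_{u\in Z_k\setminus S}Q_u\Big).$$
Since $S$ is arbitrary, it suffices to check (R1) and (R2) on the side of $U$.

### Interior balls

Let $x\in\overline U$ and $0<R\le r_k$. Take the least $n$ with $3r_n\le R$, and $p\in S_n$ with $x\in Q_p$. Then $B(p,r_n/10)\subset U\cap B(x,R)$ and $r_n>\delta R/3$. This proves (R2).

### Uniform curves

For $x\in U$ choose $p_n=p_n(x)\in S_n$, $n\ge k$, such that $x\in Q_{p_n}$ and $p_{n+1}$ is a child of $p_n$.

Let $q$ be a child of $p_n$ with $p_n\in Q_q$. By (8), we can join $p_{n+1}$ to $q$ by at most $N-1$ corridors between children of $p_n$. Continue from $q$ to $p_n$ by a curve of length less than $2r_{n+1}$. On this last curve, $d_U\ge r_n/10-2r_{n+1}\ge cr_{n+1}$. By (12), we have obtained a curve $\beta_n$ from $p_{n+1}$ to $p_n$ with
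$$\ell(\beta_n)\le4Nr_{n+1},\qquad d_U\ge cr_{n+1}\ \text{ on }\beta_n.$$

Concatenate $\dots,\beta_{n+1},\beta_n$ and add the initial point $x=\lim_j p_j$. This gives a curve $\Gamma_n(x)$ from $x$ to $p_n(x)$ of length at most $8Nr_{n+1}$. For $z\in\beta_j$, its length from $x$ to $z$ is at most
$$8Nr_{j+1}\le(8N/c)\,d_U(z).$$

Suppose that $p_n(x)$ and $p_n(y)$ are joined in $S_n$ by a path with at most $l$ edges. Follow $\Gamma_n(x)$, the corresponding corridors, and $\Gamma_n(y)$ in reverse. The resulting curve has length at most $(16N+4l)r_n$. By (12) and the last display, it satisfies the cigar condition with constant $(16N+4l)/c$. If also $d(x,y)\ge cr_{n+1}$, it is uniform with constant
$$\frac{16N+4l}{c\delta}.\tag{13}$$

If $0<d(x,y)<cr_k$, choose $n\ge k$ with $cr_{n+1}\le d(x,y)<cr_n$. By B(2), the points $p_n(x)$ and $p_n(y)$ are equal or adjacent. So (13) applies with $l=1$, which proves (R1).

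If $S$ is finite and connected and $d(x,y)\ge cr_k$, apply (13) with $n=k$ and $l=\#S$. Together with the previous case, this proves B(4).

### Thin boundaries

Let $\Sigma_j$ be the set of points lying in at least two cubes of generation $j$. Then $\partial U\subset\Sigma_k$ and $\Sigma_j\subset\Sigma_{j+1}$.

Call $q\in Z_{j+1}$ *marked* if $q\in T_j$. If $q$ is unmarked, then $B(q,10r_{j+1})\subset W_p$ for some $p\in Z_j$. Each cube of generation $j+1$ meeting $B(q,8r_{j+1})$ then has its centre in $W_p$, so it is a child of $Q_p$. Therefore
$$\operatorname{dist}(Q_q,\Sigma_j)\ge6r_{j+1}\quad\text{for unmarked }q\in Z_{j+1}.\tag{14}$$

For $p\in Z_j$, the measures used at generation $j$ satisfy
$$\nu_1(B(p,2r_j))\le A(2/\delta)^s,\qquad \nu_2(B(p,2r_j))\le\mu(B(p,4r_j))\le C_\mu^3m(p).$$
Lemma 1(d) and (4) now give
$$\#\{\text{marked children of }p\}\le\delta^{\alpha-s},\qquad\sum_{q\text{ marked child of }p}m(q)\le\delta^\alpha m(p).\tag{15}$$

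Let $0<t\le R\le r_k$. Choose $n\ge j\ge k$ with $r_{j+1}<R\le r_j$ and $r_{n+1}<t\le r_n$. Each point of $B(\partial U,t)\cap B(x,R)$ lies in a chain of cubes $Q_{p_n}\subset\dots\subset Q_{p_j}$, each a child of the next, with $p_j\in B(x,3r_j)$. There are at most $M$ choices of $p_j$. By (14), all of $p_{j+1},\dots,p_n$ are marked.

Iterating (15), the number of possible cubes $Q_{p_n}$ is at most $M\delta^{(\alpha-s)(n-j)}$. Since $\mu(Q_p)\le C_\mu^2m(p)$, their total measure is at most
$$MC_\mu^2\,\delta^{\alpha(n-j)}\mu(B(x,4r_j)).$$
Up to factors depending only on the data, $\delta^{n-j}$ equals $t/R$, $r_j$ equals $R$, and $r_n$ equals $t$. So (1) and the doubling of $\mu$ give (R3). Theorem B is proved. ∎

### Proof of Theorem A

We may work in the length metric. Its $\varepsilon$-neighbourhoods are contained in the original ones, and all other assertions transfer with a change of constants depending only on the data.

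(1) Take the least $k$ with $4r_k\le\varepsilon$, and let $S=\{p\in Z_k:Q_p\cap F\ne\emptyset\}$. Then $F\subset U_S\subset B(F,\varepsilon)$, and $U_S$ is regular by B(3).

The set $U_S$ is the disjoint union of the open sets $U_{S'}$, where $S'$ runs over the graph components of $S$. Each $U_{S'}$ is connected by B(4), using an increasing union if $S'$ is infinite. If $U_{S'}$ is bounded, then $S'$ is finite and $U_{S'}$ is uniform. The same applies to the exterior.

If $F$ is connected, so is $S$. If $F$ is bounded, then $\#S\le C(1+\operatorname{diam}F/\varepsilon)^s$ by (1). So B(4) gives (3).

Suppose that $F$ and $F_1=X\setminus B(F,\varepsilon)$ are nonempty and connected. The cubes meeting $F_1$ belong to one component $S'$ of $Z_k\setminus S$. Every other component is adjacent to $S$, so $Z_k\setminus S'$ is connected. Replace $S$ by $Z_k\setminus S'$. Then $U_S$ and its exterior are connected. We still have $U_S\subset B(F,\varepsilon)$, so the bound on $\#S$ persists.

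(2) For $\Omega_O$, take $F=\Omega$. For $\Omega_I$, we may assume $\Omega\ne X$. Cover the bounded set $\{\operatorname{dist}(\cdot,X\setminus\Omega)\ge\varepsilon\}$ by finitely many balls of radius $\varepsilon/2$ centred in it. Join their centres to a fixed $x_0\in\Omega$ by curves in $\Omega$. The union $F$ of $\{x_0\}$, the balls and the curves is bounded and connected, and $\varepsilon'=\operatorname{dist}(F,X\setminus\Omega)>0$. Apply (1) to $F$ and $\varepsilon'$. ∎

## 5. Proof of Theorem C(1)

Following [12], a set $U$ has *finite perimeter* if there are locally Lipschitz functions $u_n\to\mathbf 1_U$ in $L^1_{\rm loc}(\mu)$ with upper gradients bounded in $L^1(\mu)$.

If $U$ is open in a geodesic space, then $\min\{1,\operatorname{dist}(\cdot,X\setminus U)/t\}$ has the upper gradient $t^{-1}\mathbf 1_{B(\partial U,2t)}$. So the second assertion of C(1) follows from the first.

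We use the following standard facts about a planar set $E$ of finite perimeter [2, Chapter 3], together with lower semicontinuity of perimeter and compactness in $BV$. Planar discs are denoted $D(x,R)$.

* At $|\nabla\mathbf 1_E|$-almost every $x$ there is an outer unit normal $n=(n_1,n_2)$, the sets $(E-x)/t$ converge in $L^1_{\rm loc}$ to $\{z\cdot n<0\}$ as $t\to0$, and $\sup_R|\nabla\mathbf 1_E|(D(x,R))/R<\infty$ (De Giorgi).
* The projection of $|\partial_1\mathbf 1_E|=|n_1|\,|\nabla\mathbf 1_E|$ to the second coordinate is absolutely continuous (slicing).

### 5.1. The space

For $\theta\in\{0,\sqrt2\}$ put
$$\Lambda_\theta=\{(4i+4\theta j,4j):i,j\in\mathbb Z\},\qquad\Pi_\theta=([0,1]\times\{2\})+\Lambda_\theta.$$
The set $\Pi_\theta$ consists of horizontal unit segments, called *slits*, at mutual distance at least $3$. Every point of the plane is at distance less than $3$ from it.

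For $k\ge1$ let $t_k=4^{-k^2}$ and $P_k=t_k\Pi_{\theta_k}$, where $\theta_k=0$ for even $k$ and $\theta_k=\sqrt2$ for odd $k$. The heights of $P_k$ are odd multiples of $2t_k$. For $j<k$, the heights of $P_j$ lie in $2t_{k-1}\mathbb Z\subset4t_k\mathbb Z$. Hence
$$\operatorname{dist}(P_j,P_k)\ge2t_k\qquad(j<k).\tag{16}$$

Let $K=\{0,1\}^{\mathbb N}$ carry the fair coin measure $d\omega$, and let $\sigma_k$ flip the $k$th digit. Define the distance from $(x,\omega)$ to $(y,\omega')$ in $\mathbb R^2\times K$ as the infimum of the lengths of planar curves from $x$ to $y$ that meet $P_k$ for every $k$ with $\omega_k\ne\omega'_k$. This is a pseudometric. Let $X$ be its metric quotient, with points $[x,\omega]$, and let $\mu$ be the image of $dx\,d\omega$.

Each *sheet* $x\mapsto[x,\omega]$ is an isometric embedding, and the projection $X\to\mathbb R^2$ is $1$-Lipschitz. Over $\mathbb R^2\setminus P_k$, the $k$th digit is well defined and locally constant. Making an excursion from $x$ to each $P_j$ with $j>k$ shows that
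$$d([x,\omega],[y,\omega'])\le|x-y|+7t_{k+1}\quad\text{if }\omega_j=\omega_j'\text{ for all }j\le k.\tag{17}$$
So the quotient map is continuous, and closed balls in $X$ are compact.

Approximate midpoints exist: bisect an admissible curve, and at its midpoint change those required digits $k$ for which the first half meets $P_k$. Hence $X$ is complete and geodesic.

**Doubling.** Consider $B=B([x,\omega],r)$, and let $k=k(r)$ be the number of $j$ with $t_j>r$. By (16), $D(x,r)$ meets at most one of $P_1,\dots,P_k$. Let $J$ consist of that index, if it exists, and all $j>k$. Let $K_J$ be the set of sequences agreeing with $\omega$ outside $J$.

The preimage of $B$ lies in $D(x,r)\times K_J$. By (17), it contains all $(y,\omega')$ with $|y-x|<r/2$ and $\omega'_j=\omega_j$ for $j\le k+1$. Thus $\mu(B)\asymp r^22^{-k(r)}$. Since $k(2r)\ge k(r)-1$, the measure is doubling.

**The Poincaré inequality.** Keep this notation. The image of $D(x,6r)\times K_J$ lies in $15B$. Let $u$ be Lipschitz, and write $u_{\omega'}=u([\cdot,\omega'])$. The function $v=u_{\omega'}-u_{\sigma_j\omega'}$ vanishes on $P_j$.

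If $v$ vanishes on a segment of length $t$ in $D(y,4t)$, the planar trace and Poincaré inequalities give
$$\int_{D(y,5t)}|v|\le Ct\int_{D(y,5t)}|\nabla v|.$$
For $j>k$, use this with $t=t_j$ and $y$ in a maximal $t_j$-separated subset of $D(x,r)$. For the possible index $j\le k$ in $J$, use it with $t=r$ and $y=x$. In both cases,
$$\int_{D(x,r)}|u_{\omega'}-u_{\sigma_j\omega'}|\le C\min\{r,t_j\}\int_{D(x,6r)}\big(|\nabla u_{\omega'}|+|\nabla u_{\sigma_j\omega'}|\big).$$

Let $\mathbb E$ denote the average over $\omega'\in K_J$. Changing digits one at a time shows that, for continuous $\varphi$,
$$\mathbb E|\varphi-\mathbb E\varphi|\le\sum_{j\in J}\mathbb E|\varphi-\varphi\circ\sigma_j|.$$
Also $\sum_{j\in J}\min\{r,t_j\}\le3r$. Combine these estimates with the planar Poincaré inequality for $\mathbb Eu_{\omega'}$. For a suitable constant $a$, we obtain
$$\mathbb E\int_{D(x,r)}|u_{\omega'}-a|\le Cr\,\mathbb E\int_{D(x,6r)}|\nabla u_{\omega'}|.$$
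Hence $\int_B|u-u_B|\,d\mu\le Cr\int_{15B}\operatorname{Lip}u\,d\mu$, where $\operatorname{Lip}u$ is the pointwise Lipschitz constant. In a complete space with a doubling measure, this inequality for Lipschitz functions implies the $(1,1)$-Poincaré inequality for upper gradients [9, Theorem 2].

### 5.2. Uniform domains have infinite perimeter

Suppose that $U\subset X$ is a bounded $C_u$-uniform domain of finite perimeter. The sets $U_\omega=\{x:[x,\omega]\in U\}$ are bounded and open. Restrict the approximating functions to the sheets. Lower semicontinuity and Fatou's lemma show that the perimeter measures $\pi_\omega=|\nabla\mathbf 1_{U_\omega}|$ satisfy
$$\int_K\pi_\omega(\mathbb R^2)\,d\omega<\infty.$$

We will find two sheets in which $U$ looks like the same half-plane. A slit just outside that half-plane will then contradict uniformity.

**Step 1: choice of a point.** Define the Borel function
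$$\beta_k(y,\omega)=\sup_{0<R\le\sqrt{t_k}}\ \inf_H\ R^{-2}\,|(U_\omega\triangle H)\cap D(y,R)|,$$
where $H$ ranges over half-planes with $y\in\partial H$. By De Giorgi's theorem, $\beta_k\to0$ almost everywhere for the finite measure $d\pi_\omega(y)\,d\omega$. So there are positive $\eta_k\to0$ such that the measure of $\{\beta_k>\eta_k\}$ tends to zero.

Let $\nu_{k,\omega}$ be the restriction of $\pi_{\sigma_k\omega}$ to $\{y:\beta_k(y,\sigma_k\omega)>\eta_k\}$. Since $\sigma_k$ preserves $d\omega$, we have $\int\nu_{k,\omega}(\mathbb R^2)\,d\omega\to0$. By Fatou's lemma, for almost every $\omega$ the lower limit of $\nu_{k,\omega}(\mathbb R^2)$ is zero both along even $k$ and along odd $k$.

The set $\{\omega:U_\omega\ne\emptyset\}$ is open and nonempty. We can therefore fix such an $\omega$ with $U_\omega\neq\emptyset$, and with $U_\omega$ and all $U_{\sigma_k\omega}$ of finite perimeter. Write $\nu_k=\nu_{k,\omega}$.

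The measure $\tau=|\partial_1\mathbf 1_{U_\omega}|$ is nonzero, because $U_\omega$ is bounded and has positive area. When $n_1\ne0$, at least one of $n_2/n_1$ and $\sqrt2+n_2/n_1$ is irrational. So there are $\theta\in\{0,\sqrt2\}$, $C_1<\infty$ and a Borel set $G$ with $\tau(G)>0$ such that, at each $x\in G$:

* $U_\omega$ blows up to a half-plane with outer normal $n$;
* $n_1\ne0$ and $\theta+n_2/n_1$ is irrational;
* $\tau(D(x,R))\le C_1R$ for all $R>0$.

In particular, $\tau(G\cap D(y,R))\le2C_1R$ for all $y$ and $R$.

Pass to a subsequence with $\theta_k=\theta$ and $\nu_k(\mathbb R^2)\to0$, keeping the original indices. Choose $R_k\to\infty$ so slowly that
$$R_k\nu_k(\mathbb R^2),\qquad R_kt_k/t_{k-1},\qquad R_k^2\eta_k,\qquad R_k^2t_k$$
all tend to zero. By Fubini's theorem,
$$\int_G t_k^{-1}\nu_k(D(x,R_kt_k))\,d\tau(x)\le2C_1R_k\nu_k(\mathbb R^2)\to0.$$
In any bounded interval, the set of heights within $R_kt_k$ of $2t_{k-1}\mathbb Z$ has length tending to zero. By slicing, the $\tau$-measure of the points at these heights tends to zero too. Hence, along a further subsequence, some fixed $x\in G$ satisfies
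$$t_k^{-1}\nu_k(D(x,R_kt_k))\to0,\qquad\operatorname{dist}(x,P_j)>R_kt_k\quad\text{for all }j<k.\tag{18}$$

Let $n$ be the normal at $x$. By the irrationality condition,
$$\{\zeta\cdot n:\zeta\in\Lambda_\theta\}=4n_1\big(\mathbb Z+(\theta+n_2/n_1)\mathbb Z\big)\quad\text{is dense in }\mathbb R.\tag{19}$$

**Step 2: blow-up of two sheets.** Put
$$E_k^0=(U_\omega-x)/t_k,\qquad E_k^1=(U_{\sigma_k\omega}-x)/t_k.$$
Then $E^0_k\to H^0=\{z\cdot n<0\}$ in $L^1_{\rm loc}$. We claim that a subsequence of $E_k^1$ converges to a set $H^1$ that is an open half-plane, $\emptyset$, or $\mathbb R^2$.

Suppose first that, for some $R$ and infinitely many $k$, there is $y_k\in D(x,Rt_k)$ with $\beta_k(y_k,\sigma_k\omega)\le\eta_k$. For large such $k$ we have $R_kt_k\le\sqrt{t_k}$. So in $D(0,R_k-R)$, the set $E_k^1$ differs by area at most $2\eta_kR_k^2$ from a half-plane whose boundary meets $D(0,R)$. A subsequence of these half-planes converges.

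Otherwise, for every $R$ and all large $k$, the perimeter of $E_k^1$ in $D(0,R)$ equals $t_k^{-1}\nu_k(D(x,Rt_k))$. This tends to zero by (18), so a subsequence converges to $\emptyset$ or $\mathbb R^2$. The claim follows.

Finally, $(P_k-x)/t_k=\Pi_\theta+a_k$ with $a_k$ bounded. We may assume that $a_k\to a$. Put $\Pi=\Pi_\theta+a$.

**Step 3: curves that meet a slit.** Let $b\in\Pi$, $\varepsilon>0$ and $i,i'\in\{0,1\}$. Suppose that $z\in H^i\setminus\Pi$ and $z'\in H^{i'}\setminus\Pi$ both lie in $D(b,\varepsilon)$.

Choose $z_k\in E_k^i$ and $z_k'\in E_k^{i'}$ converging to $z$ and $z'$. For large $k$, the points
$$[x+t_kz_k,\sigma_k^i\omega],\qquad[x+t_kz_k',\sigma_k^{i'}\omega]$$
of $U$ are less than $2\varepsilon t_k$ apart. Join them by a $C_u$-uniform curve $\gamma_k$. Its projection, rescaled by $y\mapsto(y-x)/t_k$, lies in $D(b,3C_u\varepsilon)$.

*Claim. If the projection of $\gamma_k$ meets $P_k$ for all large $k$, then there is $z^*\in\Pi\cap H^0\cap H^1$ with $|z^*-b|\le3C_u\varepsilon$.*

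Take $[y_k,\omega^k]\in\gamma_k$ with $y_k\in P_k$. Since $z,z'\notin\Pi$, its distance from both endpoints is at least a fixed positive multiple of $t_k$. The cigar condition gives $\kappa>0$, independent of $k$, with $B([y_k,\omega^k],\kappa t_k)\subset U$.

This point is within $O(t_k)$ of $[x,\omega]$. By (18), $\omega^k$ therefore agrees with $\omega$ in all digits $j<k$ when $k$ is large. Since $y_k\in P_k$, its $k$th digit can be changed at no cost. By (17) and $t_{k+1}/t_k\to0$,
$$D(y_k,\kappa t_k/2)\subset U_\omega\cap U_{\sigma_k\omega}\quad\text{for large }k.$$
Let $z^*\in\Pi$ be a limit point of $(y_k-x)/t_k$. Up to a null set, $D(z^*,\kappa/2)$ lies in $H^0\cap H^1$. Hence $z^*\in H^0\cap H^1$, which proves the claim.

**Step 4: $H^1=H^0$.** Let $b\in H^i$ be the midpoint of a slit of $\Pi$. Apply Step 3 with $i'=i$ and $z,z'=b\pm(0,\varepsilon/2)$. For small $\varepsilon$, the projected curves are too short to go around the slit, so they cross it. Letting $\varepsilon\to0$ in the claim gives $b\in\overline{H^{1-i}}$.

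Thus no midpoint lies in $(H^0\setminus\overline{H^1})\cup(H^1\setminus\overline{H^0})$. If $H^1\ne H^0$, this set contains an infinite open sector or an open strip parallel to $\partial H^0$. The midpoints form a translate of the lattice $\Lambda_\theta$. They meet every such sector and, by (19), every such strip. Therefore $H^1=H^0$.

**Step 5: contradiction.** Let $\varepsilon=1/(2C_u)$. By (19), some slit $I$ of $\Pi$ satisfies $0<\operatorname{dist}(I,H^0)<\varepsilon$. Choose $b\in I$ and $z\in H^0\setminus\Pi$ with $|z-b|<\varepsilon$. Apply Step 3 with $z'=z$, $i=0$ and $i'=1$.

The endpoints of $\gamma_k$ have different $k$th digits, so its projection meets $P_k$. The claim gives $z^*\in\Pi\cap H^0$ with $|z^*-b|\le3/2$. Distinct slits are at least $3$ apart, so $z^*\in I$. This contradicts $I\cap H^0=\emptyset$. ∎

## 6. Proof of Theorem C(2) and C(3)

**(2)** Take a Hamiltonian cycle in the grid $10\varepsilon\{1,\dots,2l\}^n$ and delete one edge. Let $F$ be the remaining polygonal arc. Its endpoints are $10\varepsilon$ apart, and non-consecutive edges are at least $10\varepsilon$ apart.

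A curve joining the endpoints in $B(F,\varepsilon)$ must therefore traverse the tube around every edge. Its length is at least a constant times $l^n\varepsilon$. So any uniform domain between $F$ and $B(F,\varepsilon)$ has constant at least $c_n(\operatorname{diam}F/\varepsilon)^n$. The same holds when $F$ is replaced by the domain $B(F,\varepsilon)$.

**(3)** For $n\ge2$ let $\mathcal T_n$ be the full binary tree of depth $n^2$, with edges of length $n^{-2}$. Let $h$ be its height function, equal to $0$ at the leaves and $1$ at the root. Join each vertex $v$ to $h(v)\in[0,1]$ by a new edge, a *leg*, of length $1/n$.

Let $X$ be the union of $[0,1]$, all the trees and all the legs, with the path metric. The $n$th tree and its legs form a finite graph within $2/n$ of $[0,1]$. So $X$ is compact and geodesic. It is a countable union of segments, so it has Hausdorff dimension one. The function $h$, extended to be constant on legs and the identity on $[0,1]$, is $1$-Lipschitz.

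Let $U$ be a $C$-uniform domain containing $0$. For large $n>2C$, it contains all leaves of $\mathcal T_n$. Suppose that two sibling vertices of $\mathcal T_n$ lie in $U$. They are joined in $U$ by a curve of length at most $2Cn^{-2}<1/n$. This curve cannot traverse a leg, so it passes through their parent. By induction $U$ contains the root, which is at distance at least $1$ from $0$.

Now take $\Omega=B(0,1/2)$ and $\varepsilon=1/4$. Either of the domains in (2) would contain $0$ and lie in $B(0,1)$, which is impossible. ∎
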